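\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\Ex}{\mathsf{E}}

\begin{document}
\title{Hopping mobility of disordered polymers: How many displaced geometries guarantee an accurate result?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simplified hopping rates for disordered polymers avoid the calculation of electron-phonon coupling constants, but they contain fitted parameters and their error is unknown. We introduce a model with no fitted parameter, in which the rates follow from the response of the Hamiltonian to random displacements of all atoms at once. With $K$ displacements in each of $N_w$ phonon energy windows, its mean mobility is proved to lie between $1-2/K$ and $1$ times the golden rule mobility, for any structure, system size and temperature. A relative accuracy $\zeta$ is reached with about $9N_w/\zeta^2$ displacements, and no method that fixes its displacements in advance can guarantee it with fewer than $N_w/(11\zeta^2)$. An iterative refinement then makes the systematic error exponentially small in the number of displacements, while the statistical error remains bounded independently of system size.
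\end{abstract}

\maketitle

The performance of polymer transistors and solar cells depends on how fast charges cross the amorphous parts of the material.\cite{coropceanu} Carriers in these parts occupy localized states and move by absorbing and emitting phonons. Most transport models describe such hops by the Miller-Abrahams (MA) rate.\cite{ma} Vukmirovi\'c and Wang\cite{vw} tested this rate in poly(3-hexylthiophene) (P3HT) against a full model that includes the coupling to every phonon mode,\cite{nl} and found that it fails. They replaced it by a rate built from the overlap of wavefunction moduli and the phonon density of states (DOS), which reproduced their mobility after one constant had been fitted to the full model. Later work added polaronic effects to the rates between partly delocalized states, using either model couplings\cite{ft,fat} or spherical wavefunctions.\cite{jkmc}

To our knowledge, none of these simplified rates comes with a bound on the error of the mobility. The explicit alternative takes one perturbation per mode, or one self-consistent calculation per pair of states,\cite{shi} and obtaining the phonons and their couplings remains the main cost of recent first-principles transport calculations.\cite{jiang} Special displacements of all atoms give thermally averaged spectra and currents at low cost,\cite{zg,gunst} but they are adiabatic and do not resolve the phonon energy that a hop requires. A recent stochastic compression of the phonon bath has a size-independent error bound at fixed propagation time,\cite{huang} whereas the mobility is a long-time property. In this letter we construct rates that need neither coupling constants nor a fit. We prove size-independent bounds on the error of the resulting mobility and show that their cost is optimal up to a constant. All results are analytical.

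We consider a periodic sample of $N_a$ atoms with harmonic phonons and real wavefunctions $\psi_i$ of distinct energies $\varepsilon_i$. The golden rule rate of a downward hop (the full model) is
\begin{equation}\label{eq:full}
W_{ij}^{F}=\frac{\pi\hbar}{\varepsilon_{ij}}\left[N(\varepsilon_{ij})+1\right]\sum_\alpha \mathcal{M}_{ij,\alpha}^2\,\Delta(\varepsilon_{ij},\hbar\omega_\alpha),
\end{equation}
where $\varepsilon_{ij}=|\varepsilon_i-\varepsilon_j|$, $N$ is the Bose-Einstein function, and $\mathcal{M}_{ij,\alpha}=\langle\psi_i|\partial H/\partial\nu_\alpha|\psi_j\rangle$ is the coupling to the mass-weighted normal coordinate $\nu_\alpha$. For upward hops $N+1$ is replaced by $N$. The function $\Delta$ is the broadened delta function needed in any finite sample. The prefactor is evaluated at $\varepsilon_{ij}$ so that detailed balance is exact.

We write the broadening in the form
\begin{equation}\label{eq:delta}
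\Delta(\varepsilon,E)=\Big[\sum_{b=1}^{N_w}c_b(\varepsilon)s_b(E)\Big]^2 .
\end{equation}
In the simplest choice the phonon band is cut into $N_w$ windows of width $\eta$, $s_b$ is the indicator function of window $b$, and $c_b=s_b/\sqrt{\eta}$. A smooth line shape is obtained with the Chebyshev polynomials\cite{kpm} $s_b(E)=T_{b-1}(1-2E^2/E_0^2)$, where $E_0$ exceeds the highest phonon energy. These resolve a width $\eta$ when $N_w$ is of order $E_0/\eta$. In both cases $N_w$ is independent of $N_a$. All comparisons below are with the full model for the same $\Delta$.

Reference~\onlinecite{vw} considered three simplifications of Eq.~(\ref{eq:full}). Model A is the MA rate. Model B is
\begin{equation}\label{eq:B}
W_{ij}^{B}=\beta^2\mathcal{S}_{ij}^2\left[N(\varepsilon_{ij})+1\right]D_{ph}(\varepsilon_{ij})/\varepsilon_{ij},
\end{equation}
with $\mathcal{S}_{ij}=\int\mathrm{d}^3{\bm r}\,|\psi_i\psi_j|$, the phonon DOS $D_{ph}$ and a fitted $\beta$. Model C replaces $\mathcal{S}_{ij}^2$ by an exponential of the distance. Model B is the best of the three, but even for the simplest coupling it is uncontrolled. If every ring $x$ has its own identical set of modes that shift its energy, the full rate is proportional to $\sum_x\psi_i(x)^2\psi_j(x)^2$.\cite{bednarz} When $|\psi_i\psi_j|$ is constant on $\ell$ rings and zero elsewhere, $\mathcal{S}_{ij}^2$ is $\ell$ times this sum. A single $\beta$ therefore cannot describe contacts of different lengths.

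To obtain a controlled model, we draw $K$ vectors $\xi^k$, each with $3N_a$ independent standard normal components, and form the mass-weighted displacements
\begin{equation}
u^{kb}=s_b\big(\hbar\sqrt{\Phi}\big)\,\xi^k ,
\end{equation}
where $\Phi$ is the dynamical matrix. With the Chebyshev choice, each displacement takes one multiplication by $\Phi$, and the phonon modes are never needed. For each displacement we calculate
\begin{equation}
h_{ij}^{kb}=\frac{\mathrm{d}}{\mathrm{d}\lambda}\langle\psi_i|H(\lambda u^{kb})|\psi_j\rangle\Big|_{\lambda=0},
\end{equation}
with the wavefunctions of the undisplaced structure. We call one such derivative of $H$ an evaluation. It serves all pairs of states at once and involves no new diagonalization. The rates of the new model (model D) are
\begin{equation}\label{eq:D}
W_{ij}^{D}=\frac{\pi\hbar}{\varepsilon_{ij}}\left[N(\varepsilon_{ij})+1\right]\frac{1}{K}\sum_{k=1}^{K}\Big[\sum_{b}c_b(\varepsilon_{ij})h_{ij}^{kb}\Big]^2
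\end{equation}
for downward hops, again with $N$ in place of $N+1$ for upward hops. They require $KN_w$ evaluations, which can be reused at every temperature. Estimating a quadratic form with random vectors is a standard idea,\cite{hutch} as is extracting spectral densities from the fluctuations of $H$ along a trajectory.\cite{valleau} What has to be established is how the noise propagates through a network whose rates span many orders of magnitude, given that all hops share the same few vectors.

The error of a single rate can be found exactly. Let $e$ label the pair $ij$, and let $f_e$ be the vector with normal-mode components $f_{e,\alpha}=\mathcal{M}_{e,\alpha}\sum_bc_b(\varepsilon_e)s_b(\hbar\omega_\alpha)$. The sum over $\alpha$ in Eq.~(\ref{eq:full}) equals $|f_e|^2$, and the sum over $b$ in Eq.~(\ref{eq:D}) equals $f_e\cdot\xi^k$. Pairs with $f_e=0$ have zero rate in both models and are dropped. For the others, with $\hat f_e=f_e/|f_e|$,
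\begin{equation}\label{eq:r}
r_e\equiv\frac{W_e^D}{W_e^F}=\frac1K\sum_{k=1}^K(\hat f_e\cdot\xi^k)^2 .
\end{equation}
This ratio is the same for both directions of the hop and does not depend on temperature. However small the rate is, $Kr_e$ has the $\chi^2$ distribution with $K$ degrees of freedom. We take $K>4$ and denote the mean over the random vectors by $\Ex$. Then
\begin{gather}
\Ex\,r_e=1,\qquad \mathrm{Cov}(r_e,r_{e'})=\frac{2}{K}(\hat f_e\cdot\hat f_{e'})^2,\label{eq:mom1}\\
\Ex\,r_e^{-1}=\frac{K}{K-2},\qquad \Ex\,r_e^{-2}=\frac{K^2}{(K-2)(K-4)}\equiv\tau .\label{eq:mom2}
\end{gather}
Nothing will be assumed about the correlations between different hops.

The low-field mobility at low carrier concentration is given by the variational formula\cite{spohn}
\begin{equation}\label{eq:var}
\mu=\min_\phi\sum_e g_e\,(x_e+\phi_j-\phi_i)^2,\qquad g_e=\frac{qP_iW_{ij}}{k_BT}.
\end{equation}
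Here $q$ is the carrier charge, $P_i$ is the equilibrium probability of state $i$, and $x_e$ is the displacement of the hop along the field. The minimum is the Joule heat of a resistor network with conductances $g_e$. We assume $\mu^F>0$ and denote by $p_e$ the fraction of this heat released in hop $e$ in the full model. Our first result is that, for every sample and temperature,
\begin{gather}
1-\frac2K\le\Ex\,\frac{\mu^D}{\mu^F}\le1,\label{eq:bias}\\
\bigg[\Ex\Big(\frac{\mu^D}{\mu^F}-1\Big)^2\bigg]^{1/2}\le\sqrt{\frac{2\kappa}{K}}+\frac{\sqrt{12}}{K-4},\label{eq:rms}
\end{gather}
where $\kappa=\sum_{e,e'}p_ep_{e'}(\hat f_e\cdot\hat f_{e'})^2\le1$.

To prove this, we collect a field strength $y_\ast$ and the potentials into a vector $y=(y_\ast,\phi)$, with $\phi$ set to zero at one state of each connected cluster. We define the matrix $J$ by $(Jy)_e=\sqrt{g_e^F}\,(y_\ast x_e+\phi_j-\phi_i)$. The matrix $L=J^TJ$ is positive definite. By Eq.~(\ref{eq:var}), the minimum of $y\cdot Ly$ at fixed $y_\ast$ is $\mu^Fy_\ast^2$. Maximizing $2y_\ast-y\cdot Ly$ therefore gives
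\begin{equation}
1/\mu^F={\bm\jmath}\cdot L^{-1}{\bm\jmath},\qquad {\bm\jmath}=(1,0,\dots,0).
\end{equation}
Model D replaces $L$ by $L^D=J^TrJ$, where $r$ is the diagonal matrix of the $r_e$. We introduce
\begin{equation}
U=JL^{-1/2},\quad R=U^TrU,\quad v=\sqrt{\mu^F}L^{-1/2}{\bm\jmath},
\end{equation}
and $G=R^{-1}$. Then $U^TU=1$, $|v|=1$, $(Uv)_e^2=p_e$ and $\mu^F/\mu^D=v\cdot Gv$. In the sense of quadratic forms,
\begin{equation}\label{eq:G}
2-R\le G\le U^Tr^{-1}U .
\end{equation}
The left inequality is $1/z\ge2-z$ applied to the eigenvalues of $R$. For the right one, note that $w\cdot Gw$ is the maximum of $2(Uw)\cdot z-z\cdot rz$ over $z$ in the range of $U$. The maximum over all $z$ is $(Uw)\cdot r^{-1}Uw$.

Let an overbar denote the average over hops with weights $p_e$. Equation~(\ref{eq:G}) and the Cauchy-Schwarz inequality $(v\cdot Rv)(v\cdot Gv)\ge1$ give
\begin{equation}\label{eq:sand}
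1\big/\,\overline{r^{-1}}\le\mu^D/\mu^F\le\overline{r},
\end{equation}
which are the classical Thomson and Dirichlet bounds.\cite{doyle} The weights belong to the full model and are not random. Taking the mean, with Jensen's inequality on the left, yields Eq.~(\ref{eq:bias}). Next, Eq.~(\ref{eq:sand}) and $1/z\ge2-z$ imply
\begin{equation}
0\le\overline r-\mu^D/\mu^F\le\overline{r+r^{-1}-2}.
\end{equation}
By convexity and Eqs.~(\ref{eq:mom1}) and (\ref{eq:mom2}), the mean square of the right side is at most
\begin{equation}
\Ex(r_e+r_e^{-1}-2)^2=\frac{12K+16}{K(K-2)(K-4)}\le\frac{12}{(K-4)^2}.
\end{equation}
Since $\overline r$ has mean one and variance $2\kappa/K$, the triangle inequality gives Eq.~(\ref{eq:rms}).

Both ends of Eq.~(\ref{eq:bias}) are sharp. A single hop gives the upper end. A long chain of equal resistors with orthogonal $\hat f_e$ approaches the lower end, since its left bound in Eq.~(\ref{eq:sand}) is an equality and the law of large numbers applies.

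The quantity $1/\kappa$ counts the hops that share the Joule heat and are driven by different vibrations. When it is large, one run is enough. To see this, we use the Hermite expansion:\cite{janson} if two standard Gaussian vectors have componentwise correlation $c$, the covariance of a function evaluated on each is $\sum_{l\ge1}c^l\,V_l$, where $V_l\ge0$ is the contribution of degree $l$ to its variance. As $1/r_e$ is an even function of the variables $\hat f_e\cdot\xi^k$, only even $l$ occur. Hence
\begin{equation}
\mathrm{Var}\,\overline{r^{-1}}\le\kappa\,\mathrm{Var}\,r_e^{-1}=\frac{2\kappa K^2}{(K-2)^2(K-4)} .
\end{equation}
For $\kappa\to0$ the two sides of Eq.~(\ref{eq:sand}) thus converge in probability to $1-2/K$ and $1$, and $\mu^DK/(K-1)$ has a relative error of at most $1/(K-1)$.

For example, a phonon band extending to 0.4~eV with $\eta=10$~meV has $N_w=40$. Taking $K=21$ limits the systematic error to 5\% with 840 evaluations, whatever the number of atoms. The 5020-atom cell of Ref.~\onlinecite{vw} already has 15\,060 modes.

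At a logarithmic extra cost, all rates can be controlled together. The $\chi^2$ tail bound\cite{wain} states that $|r_e-1|>\zeta$ has probability at most $2e^{-K\zeta^2/8}$ for $0<\zeta<1$. For $N_h$ hops, except with probability $2N_he^{-K\zeta^2/8}$, every rate is then correct to a relative error $\zeta$. By Eq.~(\ref{eq:sand}), so is the entire curve $\mu(T)$.

One may ask whether a better designed model could give the same guarantee at a much lower cost. Consider any method that knows the wavefunctions, energies and phonon modes, and that learns about the coupling from $m$ evaluations. The displacements may be random, but are chosen before any result is seen. Models A, B and C with fixed parameters have $m=0$. We use the window form of $\Delta$ and require a relative error of at most $\zeta\le1/4$, with probability at least $2/3$, for every system. Model D meets this requirement when $K\ge9/\zeta^2$: the right side of Eq.~(\ref{eq:rms}) is then below $0.571\zeta$, and Chebyshev's inequality applies. Our second result is that every such method needs
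\begin{equation}\label{eq:lower}
m\ge\frac{N_w}{11\,\zeta^2},
\end{equation}
and that for $m<N_w/3$ no method can guarantee the mobility within any finite factor.

We prove this by comparing two ensembles of couplings, following Le Cam's testing argument.\cite{tsybakov} Take a model system with $n_0$ modes in each window and $N_w$ parallel chains. All hops on chain $b$ have the same energy difference, lying in window $b$, and the same coupling vector $\mathcal{M}_b$. Other couplings vanish. If $\mathcal{E}_b$ is the space spanned by the modes of window $b$ and $\Pi_b$ is the projector onto it, then $\mu^F=\sum_bC_b|\Pi_b\mathcal{M}_b|^2$ with known $C_b>0$.

The evaluations reveal only the projections of the $\mathcal{M}_b$ on the space $\mathcal{V}$ spanned by the displacements. The $\mathcal{E}_b$ are mutually orthogonal, so $\sum_b\dim(\mathcal{V}\cap\mathcal{E}_b)\le m$. For some window $b$, the mean of $\dim(\mathcal{V}\cap\mathcal{E}_b)$ over the random choices of the method is therefore at most $m/N_w$. We set the couplings of all other chains to zero. The components of $\mathcal{M}_b$ are drawn as independent centered Gaussians, with variance $a$ inside window $b$ and $\Lambda$ outside it. For large $n_0$, $\mu^F/(C_bn_0)$ is arbitrarily close to $a$ with probability arbitrarily close to one, independently of $\Lambda$.

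Choose an orthonormal basis of $\mathcal{V}$ that diagonalizes the quadratic form of $\Pi_b$, with eigenvalues $\lambda_l\in[0,1]$. In this basis the data are independent Gaussians of variance $a\lambda_l+\Lambda(1-\lambda_l)$. We compare $a=1+3\zeta$ with $a=1$. A component with $\lambda_l=1$ contributes
\begin{equation}
\tfrac12\left[3\zeta-\ln(1+3\zeta)\right]\le\tfrac94\zeta^2
\end{equation}
to the relative entropy of the two data distributions, and there are $\dim(\mathcal{V}\cap\mathcal{E}_b)$ such components. Every other contribution obeys the same bound and vanishes as $\Lambda\to\infty$. In this limit the relative entropy is at most $9m\zeta^2/(4N_w)$.

Since $(1+3\zeta)(1-\zeta)>1+\zeta$, a successful method distinguishes the two cases. The total variation distance between the data distributions must then be at least $1/3$, up to a term that vanishes for large $n_0$. Pinsker's inequality, by which the relative entropy is at least twice the square of this distance, gives $m\ge(8/81)N_w/\zeta^2$ in the limit. This implies Eq.~(\ref{eq:lower}). Finally, $\mathcal{V}\cap\mathcal{E}_b$ is nontrivial with probability at most $m/N_w$. For any two values of $a$, however far apart, the distance is thus at most $m/N_w$ as $\Lambda\to\infty$. This is less than $1/3$ when $m<N_w/3$, which completes the proof.

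Model D is therefore optimal in this class, up to a constant, in both $N_w$ and $\zeta$. The lower bound concerns the worst case and does not contradict the success of model B in P3HT. It shows that such success cannot be guaranteed from the wavefunctions and the phonon spectrum alone.

In practice one averages over many samples. This suppresses the statistical error but leaves the systematic error of Eq.~(\ref{eq:bias}), which falls only as $1/K$. It is an instance of the bias of an inverted random matrix,\cite{derezinski} and it can be removed much faster. We adapt iterative solvers that draw fresh random matrices at each step.\cite{pilanci,agarwal} Let $L_t$ and $L_t'$ be the matrices $L^D$ obtained from independent batches of $K$ vectors. Starting from $y_0=0$, we iterate
\begin{equation}\label{eq:iter}
y_t=y_{t-1}+\gamma L_t^{-1}({\bm\jmath}-L_t'y_{t-1}),\qquad\gamma=\frac{K-2}{K-1},
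\end{equation}
and use $\rho_n={\bm\jmath}\cdot y_n$ as the estimate of $1/\mu^F$. As $L_1'$ is not needed, this takes $(2n-1)KN_w$ evaluations. Our third result is that, for every sample, temperature and $n\ge1$,
\begin{gather}
\left|\mu^F\,\Ex\rho_n-1\right|\le(K-1)^{-n},\label{eq:exp}\\
\Ex\left(\mu^F\rho_n-1\right)^2\le\frac{6}{K-12}\qquad(K>12).\label{eq:expvar}
\end{gather}
Unlike in the usual analysis of sketched inverses,\cite{derezinski} $K$ need not grow with the dimension of the matrix.

To derive these bounds, we set $z_t=\sqrt{\mu^F}L^{1/2}y_t$ and $w_t=z_t-v$, so that $\mu^F\rho_n-1=v\cdot w_n$. Equation~(\ref{eq:iter}) becomes
\begin{equation}\label{eq:w}
w_t=(1-\gamma G_t)w_{t-1}+\gamma G_t(1-R_t')z_{t-1},
\end{equation}
where $G_t$, $R_t'$ and $w_{t-1}$ are independent and $\Ex R_t'=1$. The last term has zero mean. Equations~(\ref{eq:mom1}), (\ref{eq:mom2}) and (\ref{eq:G}) give
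\begin{equation}\label{eq:EG}
1\le\Ex\,G\le K/(K-2),
\end{equation}
so the norm of $1-\gamma\,\Ex\,G$ is at most $1/(K-1)$. Since $|w_0|=1$, we have $|\Ex w_t|\le(K-1)^{-t}$, which proves Eq.~(\ref{eq:exp}).

The second moment needs more care, because the norm of $G$ is governed by the smallest $r_e$ and can grow with the sample. We avoid this norm by working with tensor squares. For positive matrices, $X\le Y$ implies $X\otimes X\le Y\otimes Y$. Equation~(\ref{eq:G}) therefore gives
\begin{equation}
G\otimes G\le(U\otimes U)^T(r^{-1}\otimes r^{-1})(U\otimes U).
\end{equation}
The middle factor is diagonal, and the mean of each entry $1/(r_er_{e'})$ is at most $\tau$ by the Cauchy-Schwarz inequality. In the same way, Eq.~(\ref{eq:mom1}) shows that $\Ex\,R\otimes R\le1+2/K$ and that $\Ex\,(1-R)\otimes(1-R)$ has norm at most $2/K$. Using also $G\otimes G\ge2-R\otimes R$, we obtain
\begin{equation}\label{eq:GG}
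1-2/K\le\Ex\,G\otimes G\le\tau .
\end{equation}
By Eqs.~(\ref{eq:EG}) and (\ref{eq:GG}), the eigenvalues of the symmetric matrix $\Ex\,(1-\gamma G)\otimes(1-\gamma G)$ are at most
\begin{equation}
1-2\gamma+\gamma^2\tau=\frac{6K^2-19K+12}{(K-1)^2(K-4)}
\end{equation}
and at least
\begin{equation}
1-\frac{2\gamma K}{K-2}+\gamma^2\frac{K-2}{K}=-\frac{6K^2-13K+8}{K(K-1)^2}.
\end{equation}
Its norm is thus at most $6/(K-4)$.

Now let $\sigma_t$ be the Euclidean length of the vector $\Ex\,w_t\otimes w_t$. In the tensor square of Eq.~(\ref{eq:w}) the cross terms have zero mean, and the other two terms factorize by independence. With $\gamma^2\tau\le K/(K-4)$ we find
\begin{equation}
\sigma_t\le\frac{6\sigma_{t-1}+2\,|\Ex\,z_{t-1}\otimes z_{t-1}|}{K-4}.
\end{equation}
Since $z_0=0$ and $\sigma_0=1$, we have $\sigma_1\le6/(K-4)$. For $t\ge2$,
\begin{equation}
|\Ex\,z_{t-1}\otimes z_{t-1}|\le1+2|\Ex w_{t-1}|+\sigma_{t-1}\le\tfrac32+\sigma_{t-1},
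\end{equation}
so that $\sigma_t\le(8\sigma_{t-1}+3)/(K-4)$. For $K>12$, induction gives $\sigma_t\le6/(K-12)$. Equation~(\ref{eq:expvar}) follows from $\Ex(v\cdot w_n)^2=(v\otimes v)\cdot\Ex\,w_n\otimes w_n\le\sigma_n$.

With $K=18$ and $n=3$, that is with 90 random vectors, the systematic error is at most $1/4913$, or about 0.02\%. Without iteration ($n=1$) the same guarantee takes 4914 vectors. When samples $s$ with values $\rho_s=1/\mu_s^F$ are treated with independent vectors, the estimate of their average has the same systematic bound. Its relative statistical error is at most $[6\sum_s\rho_s^2/(K-12)]^{1/2}/\sum_s\rho_s$. The cost per sample of a systematic error $\zeta$ thus grows only as $N_w\ln(1/\zeta)$.

We note that the upper bounds used only Eqs.~(\ref{eq:r}) and (\ref{eq:var}), so they hold more widely. For interacting carriers, the linear conductivity of the master equation has the form of Eq.~(\ref{eq:var}) with many-carrier configurations as nodes.\cite{spohn} Coulomb shifts only change the argument of $c_b$ and require no new evaluations. For independent carriers between two contacts at any bias, the steady-state occupations multiplied by $e^{\varepsilon_i/k_BT}$ obey Kirchhoff's law, where $\varepsilon_i$ now includes the applied potential. The bounds then apply to the current. They also apply to multiphonon rates that are sums of $\mathcal{M}_{ij,\alpha}^2$ times a given line shape,\cite{fat} provided that the line shape has the form of Eq.~(\ref{eq:delta}) and satisfies detailed balance for each mode.

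The bounds do not cover the drift velocity of a periodic sample at finite field, for which Eq.~(\ref{eq:var}) does not hold. They take the golden rule, the broadening and the derivatives of $H$ as exact. We have not tested model D numerically. In small cells, schemes that exploit the locality of single-atom perturbations may be cheaper, although model D does not rely on such locality.

In conclusion, the mobility of the full golden rule model can be obtained with a proven error, without coupling constants and without a fit. The number of Hamiltonian evaluations is set by the phonon energy resolution and the desired accuracy, and does not depend on the size of the sample, the disorder or the temperature. Among methods with displacements fixed in advance this number is optimal up to a constant, and the systematic part of the error can be made exponentially small. The same data give every individual rate, so they can also be used to check simpler models, such as the MA and overlap rates, in systems too large for the full calculation.

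\end{document}
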